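# A short proof of the sharp lower bound for friendship hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunderson, Morrison and Semeraro proved that a friendship $r$-hypergraph on $n$ vertices has at least $\frac{r+1}{r}\binom{n-1}{r-1}$ edges, with equality exactly for the universal ones. Their proof uses Bollobás's hypergraph saturation theorem twice, including its equality case. We give a one-page proof whose only tool is the rank–nullity formula over $\mathbb F_2$. The same argument shows that the theorem holds even when friends are not assumed to be unique.

## 1. Introduction

Let $H$ be an $r$-uniform hypergraph on a set $V$ of $n$ vertices. We identify $H$ with its set of edges, and a *non-edge* is an $r$-subset of $V$ that is not in $H$. We write $A\cup x$ and $A\setminus x$ for $A\cup\{x\}$ and $A\setminus\{x\}$.

A vertex $u\notin A$ is a *friend* of a set $A\subseteq V$ if $T\cup u$ is an edge for every $(r-1)$-subset $T$ of $A$. We call $H$ a *friendship $r$-hypergraph* if every $r$-set has exactly one friend.

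We call $H$ *universal* if some vertex $u$ is a friend of $V\setminus u$ and the edges avoiding $u$ form a Steiner system $S(r-1,r,n-1)$. The second condition means that every $(r-1)$-subset of $V\setminus u$ lies in exactly one edge avoiding $u$. Universal hypergraphs are friendship hypergraphs, as noted by Sós [10] for $r=3$ and by Jørgensen and Sillasen [6] in general.

**Theorem 1.** *Let $r\ge2$, and let $H$ be a friendship $r$-hypergraph on $n\ge r+1$ vertices. Then*
$$|H|\ \ge\ \frac{r+1}{r}\binom{n-1}{r-1},$$
*with equality if and only if $H$ is universal.*

### Previous work

For $r=2$, Theorem 1 follows from the Friendship Theorem of Erdős, Rényi and Sós [4]. Li and van Rees [8] proved it for $r=3$. Gunderson, Morrison and Semeraro [5, Theorem 1] proved it for all $r\ge3$, and I know of no other proof in that generality. They also proved a separate upper bound, which is not treated here.

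The proof in [5] has three stages.

1. It colours $(r-1)$-sets by cliques of $H$, applies Bollobás's saturation theorem [1] inside the cliques, and double counts.
2. In the case of equality, it divides the $(r-1)$-sets into "sociable" and "unsociable" ones. It shows that the sociable sets form a $K_r^{r-1}$-saturated hypergraph, and finds their number by a second double count.
3. It obtains the universal vertex from the uniqueness of the extremal hypergraph in Bollobás's theorem.

### What is new

The proof below needs none of these stages. The inequality is the rank–nullity formula for the mod 2 boundary map. Equality determines the kernel of this map, which forces the friend of any one non-edge to be a universal vertex. In Section 3, a few more lines give a stronger statement.

**Theorem 2.** *The conclusion of Theorem 1, including the characterisation of equality, holds whenever every $r$-set has at least one friend.*

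The partition of the edges into cliques, reproved below in one line, was observed in [6]. Bounding a number of edges by a rank is a standard method in weak saturation, going back to Lovász [9] and Kalai [7]. Step 1 below is also a hypergraph analogue of the fact that a connected graph with every edge in a triangle has at least $\frac32(n-1)$ edges (Catlin, Grossman, Hobbs and Lai [2]; see [3] for the history).

## 2. Proof of Theorem 1

A universal hypergraph has $\binom{n-1}{r-1}$ edges containing $u$ and $\frac1r\binom{n-1}{r-1}$ other edges, so it attains the bound.

Now let $H$ be any friendship $r$-hypergraph, and write $f(R)$ for the friend of an $r$-set $R$. The letter $T$ always denotes an $(r-1)$-set.

Regard families of sets as vectors over $\mathbb F_2$, so that $+$ is symmetric difference. For a family $F$ of $r$-sets, let $\partial F$ be the family of $(r-1)$-sets that lie in an odd number of members of $F$. The map $\partial$ is linear. A *cycle* is a family $F\subseteq H$ with $\partial F=0$.

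For an $(r+1)$-set $S$, let $K(S)$ be the family of its $r$-subsets. Each $T\subset S$ lies in exactly two of them, so $\partial K(S)=0$. If $K(S)\subseteq H$, we call $K(S)$ a *clique*.

For an $r$-set $R$, define its *cone*
$$C(R)=\{T\cup f(R): T\subset R\}\subseteq H .$$
Since $C(R)+\{R\}=K(R\cup f(R))$, we have
$$\partial C(R)=\partial\{R\}. \tag{1}$$

### Step 1. The inequality

Restrict $\partial$ to the space of subfamilies of $H$, which has dimension $|H|$.

By (1), the image contains $\partial\{R\}$ for every $r$-set $R$. Fix a vertex $v$. The vectors $\partial\{T\cup v\}$ with $T\subseteq V\setminus v$ are linearly independent, because $T$ is the only member of $\partial\{T\cup v\}$ that avoids $v$. So the rank is at least $\binom{n-1}{r-1}$.

Each edge $E$ lies in exactly one clique, namely $K(E\cup f(E))$. Thus the cliques are $|H|/(r+1)$ disjoint non-empty cycles, and the nullity is at least $|H|/(r+1)$. Hence
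$$|H|\ \ge\ \binom{n-1}{r-1}+\frac{|H|}{r+1},$$
which is the required inequality.

From now on, assume that equality holds. Then the cliques span the kernel, so every cycle is a union of cliques. This has the following consequence.

> $(\ast)$ If every edge of a cycle has exactly one vertex outside a fixed set $S$, then the cycle is empty.

Otherwise the cycle contains a clique $K(Q)$. As $r\ge2$, the set $Q$ contains a vertex $x\in S$ and a vertex $y\notin S$. But then the edges $Q\setminus x$ and $Q\setminus y$ have different numbers of vertices outside $S$.

### Step 2. Adding one vertex

**Claim.** *If $R$ is a non-edge, $u=f(R)$ and $a\notin R\cup u$, then $u$ is a friend of $S=R\cup a$.*

Every $r$-subset of $S$ has its friend outside $S$. This is true of $R$ because $u\ne a$. For $x\in R$, the friend of $S\setminus x$ cannot be $x$, since that would make $(R\setminus x)\cup x=R$ an edge.

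It follows that every edge of
$$Z=\sum_{P\in K(S)}C(P)$$
has exactly one vertex outside $S$. By (1), $\partial Z=\partial K(S)=0$. So $Z$ is empty by $(\ast)$.

For each $T\subset R$, the edge $T\cup u$ of $C(R)$ must therefore cancel in this sum. It meets $S$ in $T$, so the only other summand that can contain it is $C(T\cup a)$. Hence $f(T\cup a)=u$. Thus every $r$-subset of $S$ has friend $u$, which proves the Claim.

### Step 3. The universal vertex

If $H$ has no non-edge, then uniqueness of friends gives $n=r+1$, and $H=K(V)$ is universal.

Otherwise, take a non-edge $R_0$ and put $u=f(R_0)$. Let $W\supseteq R_0$ be a maximal set of which $u$ is a friend. For $T\subset W$ and $x\in W\setminus T$, all $r$-subsets of $T\cup\{x,u\}$ that contain $u$ are edges. Therefore
$$T\cup x\in H\iff x=f(T\cup u). \tag{2}$$
In particular, every $T\subset W$ lies in a non-edge $R\subseteq W$. Indeed, if $W=R_0$ we take $R=R_0$. If not, then $|W\setminus T|\ge2$, and we take $R=T\cup x$ for some $x\in W\setminus T$ other than $f(T\cup u)$.

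Suppose there is a vertex $a\notin W\cup u$. Every non-edge $R\subseteq W$ has friend $u$, so $u$ is a friend of $R\cup a$ by the Claim. By the previous paragraph, every $(r-1)$-subset of $W\cup a$ lies in one of these sets $R\cup a$. So $u$ is a friend of $W\cup a$, contrary to the maximality of $W$.

Hence $W=V\setminus u$. Now (2) says that each $T\subset W$ lies in exactly one edge avoiding $u$, namely $T\cup f(T\cup u)$. So $H$ is universal. $\qquad\blacksquare$

## 3. Proof of Theorem 2

Let $f(R)$ be any one friend of $R$. The lower bound on the rank in Step 1 is unchanged.

Every edge still lies in a clique. Choose a minimal collection of cliques covering $H$, say with $k$ members, so that $k\ge |H|/(r+1)$. By minimality, each chosen clique has an edge that lies in no other chosen clique. So the chosen cliques are linearly independent, the nullity is at least $k$, and the inequality follows as before.

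Suppose that equality holds. Then $k$ and the nullity both equal $|H|/(r+1)$, so the chosen cliques are disjoint and span the kernel. Thus every cycle is a union of cliques, and $(\ast)$ holds.

If an $r$-set $R$ had distinct friends $u$ and $w$, then $K(R\cup u)+K(R\cup w)$ would be a non-empty cycle in which every edge has exactly one vertex outside $R$. This contradicts $(\ast)$. So $H$ is a friendship hypergraph, and it is universal by Theorem 1. The converse is the edge count at the start of Section 2. $\qquad\blacksquare$
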